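\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\qea}{q_{\rm EA}}
\DeclareMathOperator{\sech}{sech}
\newcommand{\stm}[1]{\par\medskip\noindent{\bf #1.}\ }
\newcommand{\prf}{\par\smallskip\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\square$\par\medskip}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf The parameters $G$ and $A$ in a spin glass with unbroken replica symmetry:}

\medskip
Marinari et al.\ \cite{M1} proposed to detect replica symmetry breaking (RSB) through the sample-to-sample fluctuations of the spin-glass susceptibility. Bokil, Bray, Drossel and Moore \cite{BBDM} objected that small samples give the same signal in the Migdal-Kadanoff (MK) approximation. The reply \cite{M2} ascribed this to a crossover, put forward a second parameter, and singled out the infinite-volume behavior in the MK approximation as the main open question. We answer that question here for both parameters, in the whole spin-glass phase and in every dimension $d\ge3$.

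Let $q$ be the overlap, $V$ the volume and $\chi_J=V\langle(q-\langle q\rangle)^2\rangle$. The two parameters are
\begin{equation}
G=\frac{\overline{\chi_J^2}-\overline{\chi_J}^{\,2}}
{V^2\,\overline{\langle(q-\langle q\rangle)^4\rangle}-\overline{\chi_J}^{\,2}}\;,
\qquad
A=\frac{\overline{\chi_J^2}-\overline{\chi_J}^{\,2}}{\overline{\chi_J}^{\,2}}\;.
\label{GA}
\end{equation}
With spin-flip symmetry, Guerra's sum rule \cite{GG} gives $G\to1/3$ in an RSB phase that obeys it. Without RSB the sum rule reads $0=0$ and says nothing about $G$.

Ritort and Sales \cite{RS} obtained $G\to1/3$, and $13/31$ without spin-flip symmetry, for $T\to0$ at fixed volume. They asked whether $1/3$ survives at $T>0$ when the fluctuations vanish as $V\to\infty$, and named hierarchical lattices as an undecided case; see also \cite{PSR}. The ratio $1/3$ also arises in the phenomenological droplet theory \cite{FH}, which postulates rare two-level excitations with a flat density of states; see \cite{Tem}. The rigorous results that we know concern the existence of order on MK lattices. It was proved by Collet and Eckmann \cite{CE} in very high dimension and recently by Pei \cite{Pei} in dimensions that include $d=3$. To find $G$ one needs the leading finite-size corrections with vanishing {\it relative} error.

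The MK approximation is exact on the following lattice. $D_0$ is one bond joining two poles. $D_{k+1}$ has $n$ parallel branches between its poles, each made of two copies of $D_k$ joined at a middle site. We take $n\ge4$ and put $M=2n=2^d$, so that $n=4$ is three dimensional. The system is $D_N$, with poles $a,b$, size $L=2^N$ and $V=M^N$ bonds. The Hamiltonian is $-\sum J_{xy}\sigma_x\sigma_y$. As in \cite{MBD}, the overlap of two replicas is
\begin{equation}
q=\frac1V\sum_{{\rm bonds}\ xy}\frac{u_x+u_y}2\;,\qquad u_x=\sigma^1_x\sigma^2_x\;.
\end{equation}
A pole is either free or pinned to $+1$. We call a random variable $X$ {\it unimodal} if it is symmetric and $\Pp(|X|\le t)$ is concave in $t\ge0$. The $J_{xy}$ are independent copies of a unimodal variable of finite variance, for example Gaussian, uniform or diluted Gaussian.

Summing over the interior spins of $D_k$ leaves an effective coupling $K_k$ between its poles. We have $K_0=J/T$ and
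\begin{equation}
K_{k+1}=\sum_{i=1}^nY_i\;,\qquad Y_i={\rm artanh}\bigl(\tanh K^{(i)}\tanh K'^{(i)}\bigr)\;,
\label{RG}
\end{equation}
with $2n$ independent copies of $K_k$ on the right. As usual, the spin-glass phase is the set of $T>0$ for which $|K_k|\to\infty$ in probability, and the paramagnetic phase is the set for which $K_k\to0$ in probability. For standard Gaussian couplings in $d=3$ the spin-glass phase contains all $T\le6/7$ \cite{Pei}, and so includes the temperature $0.7$ discussed in \cite{M2}.

Below, $\E$ and $\Pp$ refer to the disorder and the replicas together, and $\|\cdot\|$ is the corresponding $L^2$ norm. Positive constants $c,C$ may depend on $n$, $T$ and the law of $J$, but not on sizes or levels, and $x\asymp y$ means $cy\le x\le Cy$. We define
\[
\Upsilon_k=\|K_k\|\;,\qquad \eps_k=1/\Upsilon_k\;,\qquad \eps=\eps_N\;,\qquad\kappa=\frac1{6d+2}\;.
\]
In droplet notation $\eps$ is $TL^{-\theta}$, up to a constant.

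\stm{Theorem}{\it Let $T$ be in the spin-glass phase. Then $c\,n^{-N/2}\le\eps\le C(0.97)^N$, and there is $\qea>0$ such that the following hold as $N\to\infty$.

(i) With free poles, $q^2\to\qea^2$ in probability, and
\[
G=\tfrac13+O(\eps^\kappa)\;,\qquad A\asymp\eps\;.
\]

(ii) With one or both poles pinned, $q\to\qea$ in probability, ${\rm Var}\,q\asymp\eps$, and
\[
G=\tfrac{13}{31}+O(\eps^\kappa)\;,\qquad A\asymp1/\eps\;.
\]

(iii) With one or both poles pinned, take $r\ge2$ replicas and let ${\bf X}$ be the array $X_{ij}=q_{ij}-\E q$, $i<j$. For a set $S$ of replicas, let ${\bf 1}^S$ be the array equal to $1$ on the pairs with exactly one member in $S$ and to $0$ on the others. For every $C^2$ function $f$ of arrays with entries in $[-2,2]$,
\begin{equation}
\E f({\bf X})=f(0)+\sum_{1\in S\subsetneq\{1,\dots,r\}}B(|S|,r-|S|)\;
\E\bigl[f(X_{12}{\bf 1}^S)-f(0)\bigr]+O(\eps^{1+\kappa})\;.
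\label{main}
\end{equation}
Here $B(s,t)=(s-1)!\,(t-1)!/(s+t-1)!$, and the error depends on $f$ only through $r$ and a bound on its second derivatives.

In the paramagnetic phase $G\to0$ and $A\to0$, with any of these boundary conditions.}

\medskip
The proof has four steps. We show that the law of $K_k$ has a single scale, and then that the variance of $q$ is of order $\eps$. Next we show that this variance comes from the top levels of the lattice. Finally we show that these levels form a two-level system, and find its weights by an integration by parts.

We begin with the couplings. We use three standard facts about a unimodal $X$ \cite{DJ}:
\begin{itemize}
\item $\Pp(|X-y|\le t)$ is non-increasing in $|y|$;
\item the sum of $X$ and an independent unimodal variable is unimodal;
\item $\Pp(|X|>x)=\E(1-x/\Lambda)_+$ for $x>0$, with some random $\Lambda\ge0$ (Khinchine).
\end{itemize}
The first two give Birnbaum's comparison: if one term of a sum of independent unimodal variables is replaced by a unimodal variable of stochastically smaller modulus, the modulus of the sum becomes stochastically smaller.

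The map (\ref{RG}) preserves unimodality, as noted in \cite{Pei}. Indeed, let $p$ be the density of $K_k$ away from zero. In the variables $s=K+K'$, $t=K-K'$ we have $e^{2Y}=\cosh s/\cosh t$. So the density of $Y$ at $y>0$ is
\[
2\int p\bigl(\tfrac{s+t}2\bigr)\,p\bigl(\tfrac{s-t}2\bigr)\coth s\;dt\;,\qquad
s={\rm arcosh}(e^{2y}\cosh t)>|t|\;,
\]
which is non-increasing in $y$. The same expression for $Y$ gives
\begin{equation}
\min(|K|,|K'|)-1\le|Y|\le\min(|K|,|K'|,|KK'|)\;.
\label{minb}
\end{equation}
Write $F_k(t)=\Pp(|K_k|\le t)$. From (\ref{minb}), and from Chebyshev's inequality with concavity,
\begin{equation}
\Upsilon_{k+1}\le\sqrt n\,\Upsilon_k\;,\qquad
\Pp(|Y|\le t)\le2F_k(t+1)\;,\qquad
F_k(t)\ge\tfrac34\min\Bigl(1,\frac t{2\Upsilon_k}\Bigr)\;.
\label{easy}
\end{equation}
The first lemma is a version for distribution functions of Pei's contraction estimate \cite{Pei}, where the constant $302/315$ already appears.

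\stm{Lemma 1}{\it Let $\rho=0.97$. There is $\delta_0\in(0,1/4)$ such that $t\ge1$ and $F_k(t)\le\delta\le\delta_0$ imply $F_{k+1}(t)\le\rho\delta$.}

\prf Concavity gives $F_k(x)\le\delta(1+x/t)$, so by (\ref{minb})
\[
\Pp(|Y|>x)\ge(1-2\delta)^2(1-x/\ell)_+^2\;,\qquad \ell=(1-2\delta)t/\delta\;.
\]
The right side is the tail of a variable that vanishes with probability at most $4\delta$ and otherwise has the triangular density on $[-\ell,\ell]$. Replace four of the $Y_i$ by such variables and the others by zero. A sum of four triangular variables has density at most $(\pi\ell)^{-1}\int_{\mathbb R}(\sin x/x)^8dx=151/(315\ell)$. A sum of one, two or three has density at most $1/\ell$. Hence
\[
F_{k+1}(t)\le\frac{2t}\ell\Bigl(\frac{151}{315}+16\delta\Bigr)+(4\delta)^4=\frac{302}{315}\,\delta+O(\delta^2)\;,
\]
and $302/315<\rho$.\eop

In particular, the spin-glass phase contains all low temperatures if $\Pp(J=0)<\delta_0$. We now fix $T$ anywhere in that phase. Lemma 1 and (\ref{easy}) give
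\begin{equation}
F_k(1)\le C\rho^k\;,\qquad\eps_k\le C\rho^k\;,\qquad\eps_{k-j}\le n^{j/2}\eps_k\;.
\label{slow}
\end{equation}
This proves the bounds on $\eps$ in the theorem. The rate $\rho^k$ is not sharp, and we need the exact order.

\stm{Lemma 2}{\it $F_k(1)\asymp\eps_k$ and $\eps_{k+1}\asymp\eps_k$.}

\prf The density of $Y$ is at most $1/x$ on $|y|>x/2$. So the probability that $|K_{k+1}|\le t$ and some $|Y_i|>x/2$ is at most $2nt/x$. For $x\ge2$ we have $\Pp(|Y|>x/2)\ge(1-F_k(x))^2$. With $g(w)=1-(1-w^2)^n$ it follows that, for $x\ge2$,
\begin{align}
1-F_{k+1}(t)&\ge g\bigl(1-F_k(x)\bigr)-2nt/x\;,\label{perc}\\
F_{k+1}(1)&\le2n/x+\Pp(|Y|\le x/2)\,\Pp(|Y|\le1)\le2n/x+8F_k(x)F_k(1)\;.\label{boot}
\end{align}

Call $k$ {\it rising} if $\Upsilon_{k+1}\ge\Upsilon_k$. There are infinitely many rising $k$, since $\Upsilon_k\to\infty$. Use Khinchine's representation of $K_k$, for which $\E\Lambda^2=3\Upsilon_k^2$, and put $w=\Pp(\Lambda>\eta\Upsilon_k)$. For $x>\eta\Upsilon_k$ the Schwarz inequality gives $(1-F_k(x))^2\le w\,\E(1-x/\Lambda)_+^2$. Therefore
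\[
\Upsilon_{k+1}^2\le n\int_0^\infty2x\,(1-F_k(x))^2dx\le n\bigl(\eta^2+w/2\bigr)\Upsilon_k^2\;.
\]
At a rising $k$ this forces $w\ge2/n-2\eta^2$. For a small $\eta$ depending only on $n$ we get
\[
1-F_k(\eta^2\Upsilon_k)\ge(1-\eta)w\ge1/(n-1)\;.
\]

For $1/(n-1)\le w<1$ we have $g(w)>w$, because $(1-w^2)^{n-1}(1+w)<e^{w-(n-1)w^2}\le1$. Let $\gamma>0$ be the minimum of $g(w)-w$ on $[1/(n-1),1-\delta_0]$. Each use of (\ref{perc}) with $t=\gamma x/4n$ raises our lower bound on the tail by $\gamma/2$, until it reaches $1-\delta_0$. From then on Lemma 1 applies. So there are constants $j_0$ and $\eta_1>0$ such that, for every large rising $k$,
\begin{equation}
F_{k+j}(\eta_1\Upsilon_k)\le\delta_0\,\rho^{\,j-j_0}\qquad(j\ge j_0)\;.
\label{rise}
\end{equation}
By the last bound in (\ref{easy}), there is then a constant $j_1$ with $\Upsilon_{k+j_1}>\sqrt n\,\Upsilon_k\ge\Upsilon_{k+1}$. Hence the next rising index comes within $j_1$ steps.

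Choose $j_2\ge j_0$ with $\delta_0\rho^{\,j_2-j_0}\le1/(16\sqrt n)$. Every large $l$ equals $k+j$ with $k$ rising and $j_2\le j\le j_1+j_2$. Since $\Upsilon_l\le n^{j/2}\Upsilon_k$, (\ref{rise}) gives $F_l(\eta_2\Upsilon_l)\le1/(16\sqrt n)$ for a constant $\eta_2>0$. Taking $x=\eta_2\Upsilon_l$ in (\ref{boot}) we find
\[
\Upsilon_{l+1}F_{l+1}(1)\le2n^{3/2}/\eta_2+\tfrac12\Upsilon_lF_l(1)\;.
\]
So $F_l(1)\le C\eps_l$. The reverse bound is in (\ref{easy}). The second claim follows from (\ref{slow}) and from $F_{l+1}(1)\le F_l(1)$ for large $l$.\eop

We turn to the spins. A copy of $D_k$ in the construction is a {\it block of level $k$}. A middle site joining two such blocks is a {\it site of level $k$}. The Gibbs measure can be sampled from the top down. Given the higher spins, the sites of one level are independent. The site $v$ feels the field $K\sigma_x+K'\sigma_y$, where $K,K'$ are the effective couplings of its two blocks and $x,y$ are their other poles.

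Until further notice $a$ is pinned. If $b$ is free, it is sampled first, in the field $K_N$. Put
\[
\alpha_v=\sech^2(K+K')+\sech^2(K-K')\;,\qquad\alpha_b=\sech^2K_N\;.
\]
Two independent spins in a field $h$ differ with probability $\frac12\sech^2h$. So if $u_x=u_y$, the conditional probability that $u_v\ne u_x$ is at most $\alpha_v$. Likewise $u_b=-1$ has thermal probability at most $\alpha_b$.

Let $k(v)$ be the level of $v$, and set $k(b)=N-1$. By Lemma 2 and unimodality, $K_k$ and the corresponding $Y$ give probability at most $C\eps_k$ to any interval of length $2$. Therefore
\begin{equation}
\E[\alpha_v\mid\hbox{all couplings outside a given one of the two blocks of }v]\le C\eps_{k(v)}\;.
\label{dec}
\end{equation}
The same holds for $v=b$, with one branch of $D_N$ in place of the block. If $v'$ is sampled after $v$, then $\alpha_{v'}$ does not depend on at least one block of $v$ (on at least one branch, if $v=b$). Hence
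\begin{equation}
\E\,\alpha_v\alpha_{v'}\le C\eps_{k(v)}\eps_{k(v')}\qquad(v\ne v')\;.
\label{pair}
\end{equation}

Let $c_k$ and $\Gamma_k$ be the mean and variance of $q$ on $D_k$ with both poles pinned. Consider the overlap $q_e$ of a level-$k$ block $e$ whose pole spins, at $x$ and $y$, have prescribed values in both replicas. It has two symmetries.
\begin{itemize}
\item[(S1)] If $u_x=u_y$, then $u_xq_e$ has mean $c_k$ and variance $\Gamma_k$. This follows from global flips and a gauge transformation at $y$.
\item[(S2)] If $u_x\ne u_y$, then $q_e$ has a symmetric law, even given the effective coupling $K_e$. To see this, reflect the block so as to exchange its poles, and multiply replica $i$ by $\sigma^i_x\sigma^i_y$. This preserves $K_e$ and the boundary spins, and reverses $q_e$.
\end{itemize}
Write $\bar q=\E q$ and $X=q-\bar q$.

\stm{Lemma 3}{\it We have $\Gamma_k\le C\eps_k$ and $\bar q\to\qea:=\lim c_k>0$. Moreover $\E X^2\asymp\E X^4\asymp\E(q^2-\bar q^2)^2\asymp\eps$.}

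\prf On $D_{k+1}$ with pinned poles, $q$ is the average of $n$ independent copies of the branch overlap $q_{\rm br}=(q_e+q_{e'})/2$. The replicas differ at the middle site with probability at most $C\eps_k$. For each of the two common values of that spin, bound its thermal probability by $1$. With the value prescribed, $q_e$ and $q_{e'}$ are independent, so each value contributes at most $\Gamma_k/2$ to $\E(q_{\rm br}-c_k)^2$. Thus
\begin{equation}
n\Gamma_{k+1}+(c_{k+1}-c_k)^2=\E(q_{\rm br}-c_k)^2\le\Gamma_k+C\eps_k\;.
\label{var}
\end{equation}
As $\Gamma_0=0$, (\ref{slow}) gives $\Gamma_k\le C\sum_{j=1}^kn^{-j}\eps_{k-j}\le C\eps_k$. Then $|c_{k+1}-c_k|\le C\rho^{k/2}$, so $c_k$ converges. With $b$ pinned or free,
\[
\E(q-c_N)^2\le2\Gamma_N+4\,\E\alpha_b\le C\eps\;.
\]
This gives $\bar q\to\qea$ and the three upper bounds.

Positivity follows from the ancestor-chain argument of \cite{CE,Pei}. Pin both poles, and let $x$ be a pole of a level-$k$ block. If $u_x=-1$, the replicas first differ at one of the middle sites on the chain of nested blocks leading to that block. This has probability at most $C\sum_{j\ge k}\eps_j$, which is below $1/4$ for a large fixed $k$. Such sites $x$ carry total weight $2^{-k}$ in $q$, and all sites have $\E u_x=\overline{\langle\sigma_x\rangle^2}\ge0$. Hence $\qea\ge2^{-k-1}$.

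For the lower bounds, fix a site $v$ of level $N-1$, with couplings $K,K'$. Let $\mathcal E$ be the event that the replicas differ at $v$ and agree at the poles and at the other sites of that level. Put $z=\eta\Upsilon_{N-1}$, with $\eta$ a small constant. Dividing $[-z,z]$ into $\lceil2z\rceil$ equal cells and using the Schwarz inequality,
\[
\Pp\bigl(|K|\le z,\ |K+K'|\le1\bigr)\ge F_{N-1}(z)^2/\lceil2z\rceil\ge c\,\eps\;.
\]
Independently, the other $n-1$ branches contribute at least $z$ to $K_N$ with probability at least $\frac12-F_{N-1}(z+1)\ge\frac12-C(\eta+\eps)\ge\frac14$. When both events occur, $K_N\ge0$. Both replicas then have $\sigma_b=+1$ and differ at $v$ with thermal probability at least $\frac18\sech^21$. By (\ref{pair}), a second disagreement at this level has probability $O(\eps^2)$. So $\Pp(\mathcal E)\ge c\,\eps$.

On $\mathcal E$ write $q=(1-1/n)c_{N-1}+Z+Z'$, where $Z$ is the contribution of the two blocks of $v$. By (S1) and (\ref{dec}), $\E[Z'^2;\mathcal E]\le C\eps\,\Gamma_{N-1}\le C\eps^2$. By (S2), $Z$ is symmetric given $\mathcal E$. With $q_0=(1-1/n)\qea$ we obtain
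\[
\E\bigl[(q^2-\bar q^2)^2\mid\mathcal E\bigr]=\E\bigl[(q_0^2+Z^2-\qea^2)^2+4q_0^2Z^2\mid\mathcal E\bigr]+o(1)\ge c\;,
\]
since the polynomial in $Z$ has no real zero. Finally $|q^2-\bar q^2|\le2|X|$, so the conditional means of $X^2$ and $X^4$ are also bounded below.\eop

Now fix $1\le m\le N$ and put $k=N-m$. The poles and the sites of level at least $k$ form a {\it coarse lattice} $D_m$, whose bonds $e$ are the level-$k$ blocks. The coarse spins have the Ising measure $\mu$ with couplings $K_e$, which are independent copies of $K_k$. Let $\hat q$ be the overlap on this lattice. It has at most $M^m$ unpinned sites, so by (\ref{slow})
\begin{equation}
\sum_{v\ {\rm coarse}}\eps_{k(v)}\le M^{3m/2}\eps\;.
\label{count}
\end{equation}
Two replicas have different coarse configurations with thermal probability at most $\sum_v\alpha_v$, the sum being over the same sites.

\stm{Lemma 4}{\it There is a number $\tilde c\in[0,1]$, depending on $N$ and $m$, such that
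\[
\|q-\tilde c\,\hat q\|^2\le C\bigl(2^{-m}\eps+M^{3m}\eps^2\bigr)\;.
\]}

\prf On $D_{k+j}$ with pinned poles, consider two replicas that {\it share} their spins of level at least $k$, drawn from the Gibbs measure, and are conditionally independent below. Let $\tilde c_j\in[0,1]$ and $\tilde\Gamma_j$ be the mean and variance of their overlap. These replicas never differ at a middle site of level at least $k$, so (\ref{var}) holds for $\tilde c_j,\tilde\Gamma_j$ without its last term. Hence $\tilde\Gamma_j\le n^{-j}\Gamma_k$, and $\tilde c:=\tilde c_m$ satisfies $|\tilde c-c_k|\le2\Gamma_k^{1/2}$.

Return to independent replicas. If their coarse configurations coincide, then $\hat q=1$. A common configuration $\omega$ has weight $\mu(\omega)^2$, which is at most its weight $\mu(\omega)$ for shared replicas. Allowing for two values of $\sigma_b$, this event contributes at most $2\tilde\Gamma_m\le Cn^{-m/2}\eps\le C2^{-m}\eps$.

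On the complementary event, call a block {\it split} if $u$ differs at its poles, and write
\begin{equation}
q-\tilde c\,\hat q=M^{-m}\sum_{e=xy\ {\rm unsplit}}u_x(u_xq_e-\tilde c)+M^{-m}\sum_{e\ {\rm split}}q_e\;.
\label{two}
\end{equation}
Let $W_e$ be the sum of $\langle(q_e-\tilde c)^2\rangle$ over the boundary conditions $(+,+)$ and $(+,-)$, common to both replicas. It depends only on the couplings in $e$, and $\E W_e\le10\Gamma_k$. By convexity, (\ref{dec}) and (\ref{count}), the square of the first term in (\ref{two}) contributes at most
\[
M^{-m}\sum_e\sum_v\E\,\alpha_vW_e\le CM^{3m/2}\eps\,\Gamma_k\le CM^{2m}\eps^2\;.
\]

The second term has modulus at most $\phi_m$, where $\phi_j$ is the fraction of split blocks at level $N-j$. Each branch of a split block contains exactly one split block. A branch of an unsplit block contains two if $u$ changes sign at its middle site, and none otherwise. If $Z_j$ counts these sign changes at level $N-j$, then
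\[
\phi_j=\tfrac12\phi_{j-1}+2M^{-j}Z_j\;,\qquad\|\phi_0\|^2\le C\eps\;.
\]
By (\ref{dec}) and (\ref{pair}), $\E Z_j^2\le C(M^j\eps_{N-j}+M^{2j}\eps_{N-j}^2)$. Since $M/\sqrt n\ge4$, (\ref{slow}) gives $M^{-j}\|Z_j\|\le C(2^{-j}\eps^{1/2}+n^{j/2}\eps)$. Summing the recursion,
\[
\|\phi_m\|\le C(m+1)2^{-m}\eps^{1/2}+Cn^{m/2}\eps\;.
\]
The square of this is within the stated bound.\eop

It remains to compute on the coarse lattice. For a nonrandom function $h$ with $|h|\le1$ and integers $s,t\ge1$, let
\[
I(s,t)=\E\sum_{\omega\ne\omega'}h(\omega,\omega')\,\mu(\omega)^s\mu(\omega')^t\;.
\]

\stm{Lemma 5}{\it Put $\Delta=M^{3m}\eps^2$. Three replicas have pairwise distinct coarse configurations with probability $O(\Delta)$. Moreover
\[
I(s,t)=B(s,t)\,I(1,1)+O(\Delta)\;,
\]
with a constant that depends on $s,t$ but not on $h$.}

\prf Sample three replicas from the top down. If they end up pairwise distinct, there is a first site $v$ where they are not all equal. There is also a later site $v'$ where the two that agreed at $v$ first differ. This has thermal probability at most $2\sum_{v\ne v'}\alpha_v\alpha_{v'}$, so (\ref{pair}) and (\ref{count}) give the first claim. With the abbreviations $\mu=\mu(\omega)$, $\mu'=\mu(\omega')$ and $\zeta=1-\mu-\mu'$, it reads $\E\sum_{\omega\ne\omega'}\mu\mu'\zeta=O(\Delta)$. Hence
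\begin{equation}
I(s,t)=I(s+1,t)+I(s,t+1)+O(\Delta)\;.
\label{r1}
\end{equation}

For a bond $e=xy$ write $\omega_e=\omega_x\omega_y$. Since $a$ is pinned, distinct $\omega,\omega'$ have $\omega_e\ne\omega'_e$ for some $e$. Let $e(\omega,\omega')$ be the first such bond in a fixed order. For that bond, $\omega_e\,\partial\log\mu/\partial K_e$ is twice the thermal probability that $\sigma_x\sigma_y\ne\omega_e$, so it equals $2\mu'+O(\zeta)$. Likewise $\omega_e\,\partial\log\mu'/\partial K_e=-2\mu+O(\zeta)$. Define
\[
\psi_e(x)=\E\Bigl[\sum_{e(\omega,\omega')=e}h(\omega,\omega')\,\omega_e\,\mu^s\mu'^t\Bigm|K_e=x\Bigr]\;.
\]
Differentiating, we get
\begin{equation}
\sum_e\E\,\psi_e'(K_e)=2s\,I(s,t+1)-2t\,I(s+1,t)+O(\Delta)\;.
\label{ibp}
\end{equation}

The left side carries two small factors. First, by (\ref{dec}) and (\ref{count}), uniformly in $x$,
\[
|\psi_e(x)|+|\psi_e'(x)|\le C\sum_v\E[\alpha_v\mid K_e=x]\le CM^{3m/2}\eps\;.
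\]
Second, the law of $K_k$ is the sum of a measure with density $\min(p(x),p(1))$ and a positive measure of mass at most $F_k(1)$. That density has total variation $2p(1)\le F_k(1)$. Integrating by parts against it,
\[
|\E\,\psi_e'(K_e)|\le F_k(1)\bigl(\sup|\psi_e|+\sup|\psi_e'|\bigr)\le CM^{2m}\eps^2\;.
\]
There are $M^m$ bonds, so (\ref{ibp}) gives $sI(s,t+1)=tI(s+1,t)+O(\Delta)$. Together with (\ref{r1}) this yields
\[
I(s+1,t)=\frac s{s+t}\,I(s,t)+O(\Delta)\;,\qquad I(s,t+1)=\frac t{s+t}\,I(s,t)+O(\Delta)\;.
\]
These are the recursions of $B$, and $B(1,1)=1$.\eop

We can now prove (iii). Formula (\ref{main}) is exact for affine $f$, because $\E X_{ij}=0$. So assume that $f$ and its gradient vanish at $0$. Then
\begin{equation}
|f({\bf x})-f({\bf y})|\le C|{\bf x}-{\bf y}|\,(|{\bf x}|+|{\bf y}|)\;.
\label{lip}
\end{equation}
Let $m$ be the largest integer with $(2M^3)^m\le1/\eps$. For large $N$ we have $1\le m\le N$, $\Delta\le2^{-m}\eps$ and $2^{-m/2}\le C\eps^\kappa$.

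Put $\hat X_{ij}=\tilde c\,(\hat q_{ij}-1)$. The variable $X_{12}-\hat X_{12}$ differs from $q-\tilde c\hat q$ by a constant, and its mean is $O(M^{3m/2}\eps)$ by (\ref{dec}) and (\ref{count}). Lemma 4 therefore gives $\|X_{12}-\hat X_{12}\|^2\le C2^{-m}\eps$. Also $\|X_{12}\|^2\le C\eps$. By (\ref{lip}) and the Schwarz inequality, replacing $X$ by $\hat X$ changes each side of (\ref{main}) by $O(\eps^{1+\kappa})$.

By Lemma 5, outside an event of probability $O(\Delta)$ the $r$ replicas take at most two coarse configurations. If they take one, then $f(\hat{\bf X})=0$. Otherwise those in some set $S\ni1$ take $\omega$, and the others take $\omega'\ne\omega$. The contribution of $S$ is $I(|S|,r-|S|)$ for the bounded function
\[
h(\omega,\omega')=f\bigl(\tilde c\,(\hat q(\omega,\omega')-1){\bf 1}^S\bigr)\;.
\]
For this $h$ we have $I(1,1)=\E f(\hat X_{12}{\bf 1}^S)$. Lemma 5 now gives (\ref{main}).

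For (i), a replica with free poles is a replica with only $a$ pinned, multiplied by an independent random sign. So $\langle q\rangle=0$, and moments of $q^2$ may be computed with $a$ pinned. Let $\varphi(X)=(\bar q+X)^2-\bar q^2$, whose mean is $\E X^2=O(\eps)$. Apply (\ref{main}) to $f=\varphi(X_{12})\varphi(X_{34})$. Only $S=\{1,3\}$ and $S=\{1,4\}$ contribute, each with weight $B(2,2)=1/6$. Hence
\[
\overline{\langle q^2\rangle^2}-\overline{\langle q^2\rangle}^{\,2}=\tfrac13\E\varphi^2+O(\eps^{1+\kappa})\;,\qquad
\overline{\langle q^4\rangle}-\overline{\langle q^2\rangle}^{\,2}=\E\varphi^2+O(\eps^2)\;.
\]
By Lemma 3, $\E\varphi^2\asymp\eps$ and $\overline{\langle q^2\rangle}\to\qea^2>0$. This proves (i).

For (ii), write the connected moments with disjoint pairs of replicas:
\begin{equation}
\chi_J/V=\tfrac12\bigl\langle(X_{12}-X_{34})^2\bigr\rangle\;,\qquad
\bigl\langle(q-\langle q\rangle)^4\bigr\rangle=\Bigl\langle\prod_{i=1}^4(X_{12}-X_{2i+1,2i+2})\Bigr\rangle\;,
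\label{rep}
\end{equation}
and write $(\chi_J/V)^2$ with eight replicas in the same way. By Euler's integral for $B$, the sum in (\ref{main}) equals $\int_0^1dw/\lambda$, with $\lambda=2w(1-w)$, of the average over a random set $S$ that contains each replica independently with probability $w$. Such a set separates disjoint pairs independently, each with probability $\lambda$. The integrals of $\lambda,\lambda^2,\lambda^3$ are $1/3$, $2/15$, $2/35$. So, up to $O(\eps^{1+\kappa})$,
\begin{align*}
\overline{\chi_J}/V&=\E X^2\int_0^1(1-\lambda)\,dw=\tfrac23\,\E X^2\;,\\
\overline{\chi_J^2}/V^2&=\E X^4\int_0^1\lambda(1-\lambda)^2\,dw=\tfrac{13}{105}\,\E X^4\;,\\
\overline{\langle(q-\langle q\rangle)^4\rangle}&=\E X^4\int_0^1(1-\lambda)(1-3\lambda+3\lambda^2)\,dw=\tfrac{31}{105}\,\E X^4\;.
\end{align*}
Since $\E X^2\asymp\E X^4\asymp\eps$, this proves (ii).

Finally, let $T$ be in the paramagnetic phase. By (\ref{minb}), $\tau_k=\E\min(|K_k|,1)$ obeys $\tau_{k+1}\le n\tau_k^2$, so $\tau_k\le C\exp(-c2^k)$. Take $k=\lceil N/10\rceil$ and $m=N-k$. The mean total variation distance between $\mu$ and the uniform measure is at most $2M^m\tau_k$, which decays faster than any power of $L$. Up to errors of this order, we may take the unpinned coarse spins of all replicas to be independent fair signs, independent of the disorder.

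Given these spins, the $q_e$ are independent and bounded, with means $c_k(u_x+u_y)/2$ by (S1) and (S2). So $q-c_k\hat q$ is $O(M^{-m/2})$ in $L^4$. The poles alone give $c_k\ge2^{-k}$, and $2^NM^{-m/2}\to0$. Hence, up to an additive constant and an error that vanishes in $L^4$, $2^mq/c_k$ equals $\xi=\sum_vw_vu_v$. The sum is over the unpinned coarse sites, with $w_v=1/2$ at a free pole and $w_v=n^{-j}$ at each of the $M^j/2$ sites of level $N-j$.

Since $\sum w_v^2$ is bounded, so is $\E\xi^4$. The sites of level $N-1$ keep $\E\xi^2$ and ${\rm Var}\,\xi^2=4\sum_{v<v'}w_v^2w_{v'}^2$ away from zero. The variables $\xi$ of disjoint pairs of replicas are independent. Now $G$ and $A$ are invariant under affine changes of $q$. By (\ref{rep}), their rescaled numerator tends to zero while their rescaled denominators stay away from zero. This completes the proof of the theorem.

Formula (\ref{main}) contains more than the value of $G$. Let $f$ be a $C^2$ function of the overlaps of $r$ replicas and $g$ a $C^2$ function of one overlap. Then, in the setting of (iii),
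\begin{equation}
\E\,f\,g(q_{1,r+1})=\frac1r\,\E f\;\E g(q_{12})+\frac1r\sum_{j=2}^r\E\,f\,g(q_{1j})+O(\eps^{1+\kappa})\;.
\label{GGI}
\end{equation}
Indeed, adding constants to $f$ or $g$ does not affect this relation, so we may assume that both vanish at ${\bf X}=0$. Then $\E f\,\E g=O(\eps^2)$, and the other terms match in (\ref{main}) because $B(s,r+1-s)=B(s,r-s)(r-s)/r$. So all the Ghirlanda-Guerra identities \cite{GG} hold with an error that is smaller than ${\rm Var}\,q$ by a power of $L$.

Two conclusions follow. (a) The value $G\simeq1/3$ seen in \cite{BBDM} is the true infinite-volume limit in the whole spin-glass phase, although the overlap distribution is trivial. Neither this value, nor a check of (\ref{GGI}) relative to the variance of $q$, can establish RSB.

(b) With spin-flip symmetry, $A$ does reveal the absence of RSB, as proposed in \cite{M2}, but it decays only like $1/\Upsilon_N$. Once a single pole is pinned, $A$ tends to zero in the paramagnetic phase and to infinity in the spin-glass phase, while the numerator and denominator of $G$ are both $o(V^2)$. Unlike the transient growth of $A$ reported in \cite{DBM} for a three-spin model, this growth is asymptotic. So without spin-flip symmetry, an $A$ that is non-zero and increases with $L$ does not imply RSB.

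The theorem does not cover discrete couplings such as $\pm J$, nor temperatures at which $K_k$ flows neither to zero nor to infinity. It makes no claim about whether RSB occurs on hypercubic lattices.

\bigskip
PACS: 75.50.Lk, 75.10.Nr, 05.50.+q

\begin{thebibliography}{99}
\bibitem{M1} E. Marinari, C. Naitza, F. Zuliani, G. Parisi, M. Picco and F. Ritort, Phys. Rev. Lett. {\bf 81}, 1698 (1998).
\bibitem{BBDM} H. Bokil, A. J. Bray, B. Drossel and M. A. Moore, Phys. Rev. Lett. {\bf 82}, 5174 (1999); cond-mat/9811080.
\bibitem{M2} E. Marinari, C. Naitza, G. Parisi, M. Picco, F. Ritort and F. Zuliani, cond-mat/9811304.
\bibitem{GG} F. Guerra, Int. J. Mod. Phys. B {\bf 10}, 1675 (1996); S. Ghirlanda and F. Guerra, J. Phys. A {\bf 31}, 9149 (1998).
\bibitem{RS} F. Ritort and M. Sales, J. Phys. A {\bf 33}, 6505 (2000); {\bf 34}, L333 (2001).
\bibitem{PSR} M. Palassini, M. Sales and F. Ritort, Phys. Rev. B {\bf 68}, 224430 (2003).
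\bibitem{FH} D. S. Fisher and D. A. Huse, Phys. Rev. Lett. {\bf 56}, 1601 (1986).
\bibitem{Tem} T. Temesv\'ari, {\it Replica symmetric spin glass field theory}, cond-mat/0612523.
\bibitem{CE} P. Collet and J.-P. Eckmann, Commun. Math. Phys. {\bf 93}, 379 (1984).
\bibitem{Pei} Y. R. Pei, {\it Positive-temperature spin-glass order on the three-dimensional Migdal-Kadanoff lattice}, arXiv:2609.38220.
\bibitem{MBD} M. A. Moore, H. Bokil and B. Drossel, Phys. Rev. Lett. {\bf 81}, 4252 (1998); H. Bokil, B. Drossel and M. A. Moore, cond-mat/0002130.
\bibitem{DJ} S. Dharmadhikari and K. Joag-Dev, {\it Unimodality, Convexity, and Applications} (Academic Press, 1988).
\bibitem{DBM} B. Drossel, H. Bokil and M. A. Moore, {\it Spin glasses without time-reversal symmetry and the absence of a genuine structural glass transition}, cond-mat/0007315.
\end{thebibliography}

\end{document}
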